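# Sensor network localization on random geometric graphs has a benign landscape in a dimension that depends only on the radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sensor network, distances are measured only between points within some radius $r$ of each other. We study the squared-stress objective for such data, relaxed from the true dimension $\ell$ to a dimension $k$. Earlier landscape guarantees for this objective require all, or nearly all, pairwise distances. For $n$ uniform points in the unit cube, and any $r$ above a constant multiple of the connectivity threshold, we prove that every second-order critical point is the ground truth once $k\gtrsim r^{-2\ell/(\ell+2)}$. This dimension does not depend on $n$, and in the plane it is of the order of the hop diameter $1/r$. The result is stable under arbitrary noise. We also prove that no fixed dimension works for all planar unit disk graphs: for suitable non-uniform densities, spurious local minimizers persist up to $k=1/(4r)$. For densities that vary slowly at scale $r$, a dimension polynomial in $1/r$ is sufficient and, in the worst case, necessary.

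## 1 Introduction

Let $z_1^*,\dots,z_n^*\in\mathbb R^\ell$ be unknown sensor positions, and let $E$ be a graph on them. For each edge $\{i,j\}$ we are given $d_{ij}^2=\|z_i^*-z_j^*\|^2+\xi_{ij}$. The noise $\xi$ is zero unless we say otherwise. A standard way to estimate the positions is to minimize the squared stress:

$$
\min_{z_1,\dots,z_n\in\mathbb R^k} g(Z),\qquad g(Z)=\frac12\sum_{\{i,j\}\in E}\big(\|z_i-z_j\|^2-d_{ij}^2\big)^2. \tag{SNL}
$$

Choosing $k>\ell$ relaxes the problem. The landscape is *benign* if every second-order critical point is a global minimizer. A local minimizer that is not global is *spurious*.

### Motivation

Criscitiello, McRae, Rebjock and Boumal (2025) proved that low-dimensional relaxation makes (SNL) benign when $E$ is complete. That case is now settled: $k=\ell+1$ suffices (Yan and Zhao, 2026).

Sensors, however, have limited range. The usual model is the *geometric graph*, or *unit disk graph*,

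$$
E=\big\{\{i,j\}:\|z_i^*-z_j^*\|\le r\big\}.
$$

Criscitiello et al. (2025, §8) ask what relaxation achieves on these graphs and on trilateration graphs.

The difficulty is that a geometric graph behaves like a sheet of paper. It can be rolled or crumpled in $\mathbb R^k$ at very small cost, so a configuration can be locally accurate and still have the wrong global shape. The graph also depends on the ground truth, and its spectral gap vanishes as $r\to0$.

### Overview of the results

In the three theorems below, the sensors are drawn independently from a density $\rho$ on $[0,1]^\ell$, and $E$ is their geometric graph with radius $r\le1$.

**Theorem 1.1 (Uniform and nearly uniform densities).** *Suppose $\sup\rho\le\kappa\inf\rho$. There is $C=C(\ell,\kappa)$ such that, if $nr^\ell\ge C\log n$, the following holds with probability at least $1-n^{-2}$. For every*

$$
k\ge C\,r^{-2\ell/(\ell+2)},
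$$

*every second-order critical point of (SNL) equals the ground truth up to a rigid motion. Moreover, for every noise $\xi$, every second-order critical point satisfies*

$$
\sum_{\{i,j\}\in E}\big(\|z_i-z_j\|^2-\|z_i^*-z_j^*\|^2\big)^2\le 4\sum_{\{i,j\}\in E}\xi_{ij}^2 .
$$

The condition on $r$ is optimal up to the constant, since it is needed for connectivity (Penrose, 2003). The required dimension is $O(1/r)$ in the plane and $O(r^{-6/5})$ in space. For fixed $r$, it stays bounded as $n\to\infty$. Even at the connectivity threshold it is $o(\sqrt n)$ for $\ell\ge2$, and it is $o(n^{2/5})$ for $\ell=3$.

The complete graph might suggest that some fixed dimension works for all dense, universally rigid unit disk graphs. This is false.

**Theorem 1.2 (No fixed dimension suffices).** *Let $\ell=2$ and $27\le k\le 1/(4r)$. There is a density $\rho$, bounded above and away from zero, such that (SNL) has a spurious local minimizer in dimension $k$ with probability tending to one as $n\to\infty$.*

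The densities in Theorem 1.2 are strongly clustered. Clustering is not the only obstruction. Call a positive density *$\kappa$-slowly varying* if $\rho(x)\le\kappa\rho(y)$ whenever $\|x-y\|\le r$.

**Theorem 1.3 (Slowly varying densities).**

(a) *If $\rho$ is $\kappa$-slowly varying and $nr^\ell\inf\rho\ge C\log n$, the conclusions of Theorem 1.1 hold for all $k\ge Cr^{-\ell}$. Here $C=C(\ell,\kappa)$.*

(b) *There is an absolute $c_1>0$ with the following property. If $\ell=2$ and $2\le k\le c_1r^{-1/8}$, there is an $e^4$-slowly varying density such that, for each $n\ge r^{-10}$, (SNL) has a spurious local minimizer in dimension $k$ with probability at least $1-n^{-2}$.*

The graphs in Theorems 1.2 and 1.3(b) are trilateration graphs, and the frameworks are universally rigid. So semidefinite programming solves these instances exactly, while local search in dimension $k$ can fail.

The ratio $\sup\rho/\inf\rho$ in both lower bounds grows with $k$. They therefore do not show that Theorem 1.1 is sharp for fixed $\kappa$, and we leave that question open.

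The positive results follow from deterministic ones (Theorems 4.1 and 5.1). Their main ingredient is a descent direction built from a separate orthonormal frame in each neighborhood. Its analysis uses no spectral gap and no global alignment with the ground truth.

## 2 Related work

### Complete and nearly complete graphs

For $k=\ell$, spurious minimizers exist even when $E$ is complete (Song et al., 2025; Criscitiello et al., 2025). The latter paper proves benignness for $k\gtrsim\ell+\sqrt{\ell n}$, and for $k\gtrsim\ell+\log n$ when the points are isotropic Gaussian. Criscitiello (2026) obtains $k\ge2(\ell+1)$, and Yan and Zhao (2026) obtain $k\ge\ell+1$.

For Gaussian points with $m$ edges deleted, $k\gtrsim(1+m^3)(\ell+\log n)$ suffices (Criscitiello, 2025, §8.8). The threshold $\ell+1$ can already fail when one edge is missing (ibid., §8.7.3). We know of no earlier guarantee for geometric graphs in a dimension independent of $n$.

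### Geometric graphs

Above a constant multiple of the connectivity threshold, random geometric graphs can be localized by trilateration (Aspnes et al., 2006) or by semidefinite programming (Javanmard and Montanari, 2013). Other methods reconstruct local patches and then align them (Krislock and Wolkowicz, 2010; Cucuringu, Lipman and Singer, 2012). These works do not describe the landscape of (SNL). We use patches only in the analysis.

### Generic rank bounds

For factorized semidefinite programs with generic costs, the usual sufficient rank is of the order of the square root of the number of constraints (Boumal, Voroninski and Bandeira, 2016). Here that scale is $\sqrt{|E|}\asymp nr^{\ell/2}$. In the plane, the bound in Theorem 1.1 is smaller by a factor of the average degree. For $\ell\ge3$, it is smaller by a power of $n$.

### Origins of the tools

Averaging the Hessian over Gaussian directions is the method of Criscitiello et al. (2025, §5) and McRae (2025). Their directions use one global linear map. Ours are closer to those used by McRae and Boumal (2024) for synchronization on general graphs.

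Local approximation by rigid motions is standard in nonlinear elasticity (Friesecke, James and Müller, 2002). So is Lipschitz truncation (Acerbi and Fusco, 1984).

Our counterexamples combine braced grids (Bolker and Crapo, 1979) with the ladder of Connelly and Gortler (2015). The bracing pattern is a complete bipartite graph minus a perfect matching. That graph is known to have frozen colorings (Cereceda, van den Heuvel and Johnson, 2008).

## 3 Mathematical background

### 3.1 Notation

For a family of vectors $(h_i)$, write $h_{ij}=h_i-h_j$. Define

$$
\omega_{ij}=\|z_{ij}\|^2-\|z^*_{ij}\|^2 .
$$

We regard $\omega$ and $\xi$ as vectors in $\mathbb R^E$, so that $g=\frac12\|\omega-\xi\|^2$. Matrix norms are Frobenius norms unless marked otherwise. We always assume $k\ge\ell$. An *affine isometry* is a map $y\mapsto Uy+t$ from $\mathbb R^\ell$ to $\mathbb R^k$ with $U^\top U=I_\ell$.

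In Sections 3–5, the constants in $\lesssim$ depend only on $\ell$ and on the parameter $\Lambda$ below. They never depend on $k$, $n$ or the number of cells.

### 3.2 Regular networks

Rescaling does not affect our conclusions, so we choose units in which the range is of order one. A *cell* is a cube $c+[0,1)^\ell$ with $c\in\mathbb Z^\ell$. Two cells are *adjacent* if they share a face.

Suppose the sensors lie in a connected set $\mathcal C$ of $N$ cells. Let $c(i)$ be the cell of sensor $i$, let $V_c$ be the set of sensors in $c$, and let $n_c=|V_c|$. The network is *$\Lambda$-regular* if the following hold.

- **R1.** Any two sensors in the same or adjacent cells form an edge. The cells of the endpoints of any edge are joined in $\mathcal C$ by a path of at most $\Lambda$ steps.
- **R2.** Each $V_c$ is nonempty, and the empirical covariance $\Sigma_c$ of its true positions satisfies $\Sigma_c\succeq I_\ell/\Lambda$.
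- **R3.** $n_c\le\Lambda n_{c'}$ for adjacent $c,c'$.

It is *$\Lambda$-balanced* if also:

- **R4.** $\mathcal C=\{0,\dots,D-1\}^\ell$, and $n_c\le\Lambda n_{c'}$ for all $c,c'$.

In a regular network, sensor $i$ has degree $\lesssim n_{c(i)}$. Listing the sensors cell by cell, along a spanning tree of $\mathcal C$, gives a trilateration ordering.

**Lemma 3.1.** *Suppose $\rho$ is $\kappa$-slowly varying and $nr^\ell\inf\rho\ge C(\ell,\kappa)\log n$. Rescale the cube by $D=\lceil2\sqrt\ell/r\rceil$. With probability at least $1-n^{-2}$, the network is $\Lambda(\ell,\kappa)$-regular and every $n_c$ is within a factor $2$ of its mean. If $\sup\rho\le\kappa\inf\rho$, the network is then also balanced.*

*Proof.* The rescaled radius lies in $[2\sqrt\ell,2\sqrt\ell+1]$. Points in adjacent cells are at distance at most $\sqrt{\ell+3}\le2\sqrt\ell$. This gives R1.

Split each cell into $4^\ell$ equal subcubes. By Chernoff's inequality and a union bound, all subcube counts are within a factor $2$ of their means with the stated probability. This gives R3, and R4 when $\sup\rho\le\kappa\inf\rho$.

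For any unit vector, two opposite corner subcubes of a cell have projections at least $1/2$ apart along it. Each holds a fraction at least $4^{-\ell-1}/\kappa$ of the cell's sensors. This gives R2. ∎

### 3.3 Local frames

Fix a regular network and an arbitrary configuration $Z$. Let $\bar z_c$ and $\bar z_c^*$ be the means of $z_i$ and $z_i^*$ over $V_c$.

We approximate $Z$ near each cell by an isometric copy of the ground truth. The key feature is that the tangential error is of the order of the *square* of the total error bound.

**Lemma 3.2.** *There are affine isometries $T_cy=\bar z_c+U_c(y-\bar z_c^*)$ and numbers $\beta_i\ge0$ with*

$$
\sum_i n_{c(i)}\beta_i^4\lesssim\|\omega\|^2, \tag{1}
$$

*such that, whenever $c(i)$ equals or is adjacent to $c$,*

$$
\|z_i-T_cz_i^*\|\lesssim\beta_i,\qquad \|U_c^\top(z_i-T_cz_i^*)\|\lesssim\beta_i^2. \tag{2}
$$

*Proof.* Fix $c$, and translate so that $\bar z_c=0$ and $\bar z_c^*=0$. Let $\operatorname{avg}$ denote the average over $V_c$. For $i$ in $c$ or an adjacent cell, set

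$$
a_i=(\operatorname{avg}_j\omega_{ij}^2)^{1/2},\qquad a=(\operatorname{avg}_ja_j^2)^{1/2},\qquad b_i=a_i+a .
$$

Let $X_{ij}=\langle z_i,z_j\rangle-\langle z_i^*,z_j^*\rangle$. Then $\omega_{ij}=X_{ii}+X_{jj}-2X_{ij}$ and $\operatorname{avg}_jX_{ij}=0$. Averaging over both indices gives $|\operatorname{avg}_jX_{jj}|\le a/2$. Averaging over $j$ then gives $|X_{ii}|\le b_i$. It follows that $\operatorname{avg}_j|X_{ij}|\lesssim b_i$.

Put $F=\operatorname{avg}_j(z_jz_j^{*\top})\Sigma_c^{-1}$. Then

$$
F^\top z_i-z_i^*=\Sigma_c^{-1}\operatorname{avg}_j X_{ij}z_j^*,\qquad
F^\top F-I=\operatorname{avg}_j\big[(F^\top z_j-z_j^*)z_j^{*\top}\big]\Sigma_c^{-1}.
$$

By R2, these have norms $\lesssim b_i$ and $\lesssim a$ respectively. Take a polar decomposition $F=U_c(F^\top F)^{1/2}$ with $U_c^\top U_c=I$. Then $\|F-U_c\|\le\|F^\top F-I\|\lesssim a$.

We claim that $\|U_c^\top z_i-z_i^*\|\lesssim b_i$. Note that $\|z_i\|^2=\|z_i^*\|^2+X_{ii}\lesssim1+b_i$. If $b_i\le1$, the claim follows by comparing $U_c$ with $F$. If $b_i>1$, it follows from $\|z_i\|+\|z_i^*\|\lesssim\sqrt{b_i}$. Consequently,

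$$
\|z_i-U_cz_i^*\|^2=X_{ii}-2\langle z_i^*,U_c^\top z_i-z_i^*\rangle\lesssim b_i .
$$

Let $\beta_i^2$ be the largest value of $b_i$ as $c$ ranges over $c(i)$ and its neighbors. This proves (2). For fixed $c$, R3 gives $\sum_in_{c(i)}b_i^2\lesssim\sum_i\sum_{j\in V_c}\omega_{ij}^2$, where $i$ ranges over $c$ and its neighbors. By R1, these pairs are edges when $i\ne j$. Summing over $c$ proves (1). ∎

Define $\eta_c=(\operatorname{avg}_{i\in V_c}\beta_i^4)^{1/4}$, so that

$$
\sum_cn_c^2\eta_c^4\lesssim\|\omega\|^2. \tag{3}
$$

Write $U_i=U_{c(i)}$. Orient the edges arbitrarily and define

$$
e_{ij}=U_i^\top z_{ij}-z_{ij}^*,\qquad e'_{ij}=U_j^\top z_{ij}-z_{ij}^* .
$$

**Lemma 3.3.** *If $c,c'$ are adjacent and $y$ is within distance $L\ge1$ of $c$, then*

$$
\|T_{c'}y-T_cy\|\lesssim L\eta_c,\qquad \|\bar z_{c'}-\bar z_c\|\lesssim1+\eta_c. \tag{4}
$$

*Moreover,*

$$
\sum_E\big(\|e_{ij}\|^2+\|e'_{ij}\|^2+\|U_i-U_j\|^4\big)\lesssim\|\omega\|^2. \tag{5}
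$$

*If $\omega=0$, then $Z$ equals the ground truth up to a rigid motion.*

*Proof.* Let $\Phi$ be an affine map on $\mathbb R^\ell$, and average over $V_c$. The value of $\Phi$ at $\bar z_c^*$ is $\operatorname{avg}_i\Phi z_i^*$. Its linear part is $\operatorname{avg}_i[(\Phi z_i^*)(z_i^*-\bar z_c^*)^\top]\Sigma_c^{-1}$. Both have norm $\lesssim\operatorname{avg}_i\|\Phi z_i^*\|$.

Apply this to $\Phi=T_{c'}-T_c$. By (2), $\|\Phi z_i^*\|\lesssim\beta_i$ on $V_c$. We obtain $\|U_{c'}-U_c\|\lesssim\eta_c$ and the first bound in (4). The second follows by taking $y=\bar z^*_{c'}$. Next,

$$
U_c^\top\Phi z_i^*=U_c^\top(z_i-T_cz_i^*)-U_{c'}^\top(z_i-T_{c'}z_i^*)+(U_{c'}-U_c)^\top(z_i-T_{c'}z_i^*)
$$

has norm $\lesssim\beta_i^2+\eta_c\beta_i$. Applying the same observation to $U_c^\top\Phi$ gives

$$
\|U_c^\top(T_{c'}y-T_cy)\|\lesssim L\eta_c^2. \tag{6}
$$

For each edge, fix a path $c(i)=c_0,\dots,c_m=c(j)$ as in R1, and put $\varepsilon_{ij}=\beta_i+\beta_j+\sum_t\eta_{c_t}$. All frames along the path differ by $\lesssim\varepsilon_{ij}$. Also,

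$$
z_{ij}-U_iz_{ij}^*=(z_i-T_{c_0}z_i^*)-(z_j-T_{c_m}z_j^*)-\sum_{t<m}(T_{c_{t+1}}-T_{c_t})z_j^* .
$$

By (2), (4) and (6), each term $v$ on the right has $\|v\|\lesssim\varepsilon_{ij}$, and $\|U_{c_t}^\top v\|\lesssim\varepsilon_{ij}^2$ for some $t$. Hence $\|U_i^\top v\|\lesssim\varepsilon_{ij}^2$, and so $\|e_{ij}\|\lesssim\varepsilon_{ij}^2$. Reversing the path gives the same bound for $e'_{ij}$.

A cell $c$ lies on the paths of $\lesssim n_c^2$ edges. Thus (1), (3) and the degree bound give $\sum_E\varepsilon_{ij}^4\lesssim\|\omega\|^2$. This proves (5).

If $\omega=0$, all $\beta_i$ and $\eta_c$ vanish. Since $\mathcal C$ is connected, all $T_c$ then equal one isometry $T$, and $z_i=Tz_i^*$. ∎

### 3.4 Optimality conditions and descent directions

Let $\sigma=\omega-\xi$. Expanding $g(Z+tH)$ to second order in $t$ shows that $Z$ is second-order critical exactly when, for all $h_1,\dots,h_n\in\mathbb R^k$,

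$$
\sum_E\sigma_{ij}\langle z_{ij},h_{ij}\rangle=0, \tag{7}
$$

$$
\sum_E\big(\sigma_{ij}\|h_{ij}\|^2+2\langle z_{ij},h_{ij}\rangle^2\big)\ge0. \tag{8}
$$

Here is the idea behind our directions. For $G\in\mathbb R^{k\times\ell}$, the hyperbolic rotation $(z,z^*)\mapsto(z+tGz^*,\,z^*+tG^\top z)$ preserves every $\omega_{ij}$ to first order. We cannot move the ground truth. Near cell $c$, however, moving $z^*$ by $v$ has nearly the same effect as moving $z$ by $-U_cv$. This suggests the direction $Gz_i^*-U_iG^\top z_i$.

The errors in this exchange grow with $\|z_i\|$. We therefore restrict $G$ to a subspace in which $Z$ can be replaced by a small proxy $w$.

**Proposition 3.4.** *There is $C_0=C_0(\ell,\Lambda)$ with the following property. Let $Z$ be second-order critical on a $\Lambda$-regular network. Let $P$ be an orthogonal projector of rank $p$ on $\mathbb R^k$, let $w_1,\dots,w_n\in\operatorname{im}P$, and put $q_i=Pz_i-w_i$. Suppose that, for some $M\ge1$,*

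$$
\max_i\|w_i\|\le M,\qquad \sum_E\big(\|q_{ij}\|^2+\|q_{ij}\|^4\big)\le M^2\|\omega\|^2. \tag{9}
$$

*If $p\ge C_0M^2$, then $\|\omega\|\le2\|\xi\|$.*

*Proof.* Let $G=PG_0$, where $G_0\in\mathbb R^{k\times\ell}$ has independent standard Gaussian entries. We take the expectation of (8) with

$$
h_i=Gz_i^*-U_iG^\top w_i .
$$

**The second term in (8).** Using $Pz_{ij}=q_{ij}+w_i-w_j$, we have

$$
\begin{aligned}
\langle z_{ij},h_{ij}\rangle
&=\big\langle G,\;Pz_{ij}z_{ij}^{*\top}-w_i(U_i^\top z_{ij})^\top+w_j(U_j^\top z_{ij})^\top\big\rangle\\
&=\big\langle G,\;q_{ij}z_{ij}^{*\top}-w_ie_{ij}^\top+w_je_{ij}'^\top\big\rangle .
\end{aligned}
$$

Edges have true length $\lesssim1$. So (5) and (9) give

$$
\sum_E\mathbb E\langle z_{ij},h_{ij}\rangle^2\lesssim M^2\|\omega\|^2. \tag{10}
$$

**The first term in (8).** For $w,w'\in\operatorname{im}P$, $y\in\mathbb R^\ell$ and $U\in\mathbb R^{k\times\ell}$,

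$$
\mathbb E\|Gy\|^2=p\|y\|^2,\qquad \mathbb E\langle Gy,UG^\top w\rangle=\langle y,U^\top w\rangle,\qquad \mathbb E[G^\top ww'^\top G]=\langle w,w'\rangle I_\ell .
$$

Together with $2\ell-2\langle U_i,U_j\rangle=\|U_i-U_j\|^2$, these give

$$
\mathbb E\|h_{ij}\|^2=p\|z_{ij}^*\|^2-2\langle z_{ij}^*,U_i^\top w_i-U_j^\top w_j\rangle+\ell\|w_{ij}\|^2+\|U_i-U_j\|^2\langle w_i,w_j\rangle .
$$

Substitute the three identities

$$
\begin{aligned}
\|z_{ij}^*\|^2&=\langle z_{ij},z_{ij}\rangle-\omega_{ij},\\
\langle z_{ij}^*,U_i^\top w_i-U_j^\top w_j\rangle&=\langle z_{ij},U_iU_i^\top w_i-U_jU_j^\top w_j\rangle-\langle e_{ij},U_i^\top w_i\rangle+\langle e'_{ij},U_j^\top w_j\rangle,\\
\|w_{ij}\|^2&=\langle z_{ij},2w_{ij}-Pz_{ij}\rangle+\|q_{ij}\|^2 .
\end{aligned}
$$

The result is

$$
\mathbb E\|h_{ij}\|^2=-p\,\omega_{ij}+\langle z_{ij},f_{ij}\rangle+\delta_{ij},
$$

where $f_i=pz_i-2U_iU_i^\top w_i+\ell(2w_i-Pz_i)$ and

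$$
\delta_{ij}=2\langle e_{ij},U_i^\top w_i\rangle-2\langle e'_{ij},U_j^\top w_j\rangle+\ell\|q_{ij}\|^2+\|U_i-U_j\|^2\langle w_i,w_j\rangle .
$$

By (7), the term in $f$ vanishes when summed against $\sigma$. By (5) and (9), $\|\delta\|\lesssim M^2\|\omega\|$.

**Conclusion.** Combining this with (8) and (10), we obtain, for some $C=C(\ell,\Lambda)$,

$$
p\langle\sigma,\omega\rangle\le CM^2\|\omega\|\big(\|\sigma\|+\|\omega\|\big).
$$

Suppose $\|\omega\|>2\|\xi\|$. Dividing by $\|\omega\|$ gives $p(\|\omega\|-\|\xi\|)\le CM^2(2\|\omega\|+\|\xi\|)$. If $p\ge5CM^2$, this implies $3\|\omega\|\le6\|\xi\|$, a contradiction. ∎

## 4 Landscape for all regular networks, $k\approx N$

The first theorem allows any connected domain, including one with holes and corridors. It also allows arbitrarily large differences in density between distant cells.

**Theorem 4.1.** *Consider a $\Lambda$-regular network with $N$ cells. If $k\ge N+C(\ell,\Lambda)$, every second-order critical point of (SNL) satisfies $\|\omega\|\le2\|\xi\|$. If $\xi=0$, it equals the ground truth up to a rigid motion.*

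*Proof.* Split $z_i-\bar z_{c(i)}=x_i+o_i$, where $o_i=0$ if $\beta_i\le1$ and $x_i=0$ otherwise. By (2), $\|z_i-\bar z_{c(i)}\|\lesssim1+\beta_i$. Hence $\|o_i\|^2+\|o_i\|^4\lesssim\beta_i^4$. With (1) and the degree bound, this gives

$$
\|x_i\|\lesssim1,\qquad \sum_E\big(\|o_{ij}\|^2+\|o_{ij}\|^4\big)\lesssim\|\omega\|^2. \tag{11}
$$

Let $P$ project onto the orthogonal complement of the $N$ vectors $\bar z_c$, so that $p\ge k-N$. Take $w_i=Px_i$. Then $q_i=Po_i$, and (9) holds with $M\lesssim1$. Apply Proposition 3.4 and the last claim of Lemma 3.3. ∎

Together with Lemma 3.1, this proves Theorem 1.3(a).

## 5 Landscape for balanced networks, $k\approx N^{2/(\ell+2)}$

**Theorem 5.1.** *On a $\Lambda$-balanced network with $N=D^\ell$ cells, the conclusions of Theorem 4.1 hold whenever $k\ge C(\ell,\Lambda)\,D^{2\ell/(\ell+2)}$.*

Together with Lemma 3.1, this proves Theorem 1.1.

If $c\mapsto\bar z_c$ were Lipschitz, it would be enough to project away its values on a coarse net. We first show that it can be made Lipschitz at an acceptable cost.

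### 5.1 Lipschitz truncation

The following is a discrete form of a classical lemma. We include the proof because the constants must be independent of $k$.

**Lemma 5.2.** *Let $\mathcal C=\{0,\dots,D-1\}^\ell$, $\psi:\mathcal C\to\mathbb R^k$ and $\gamma:\mathcal C\to\{0\}\cup[1,\infty)$. Suppose $\|\psi(c)-\psi(c')\|\le1+\gamma(c)$ for adjacent $c,c'$. Then $\psi=\psi_1+\psi_2$, where $\psi_1$ has Lipschitz constant $\lesssim1$ and*

$$
\sum_{c,c'\ \mathrm{adjacent}}\big(\|\psi_2(c)-\psi_2(c')\|^2+\|\psi_2(c)-\psi_2(c')\|^4\big)\lesssim\sum_c\gamma(c)^4 .
$$

*Proof.* For $1\le2^j<2D$, let $Q_j(c)=\{c'\in\mathcal C:\|c'-c\|_\infty<2^j\}$. This is a box whose sides are comparable to $2^j$. Call $c$ *good* if the average of $\gamma$ on each $Q_j(c)$ is at most $1$. The Hardy–Littlewood maximal operator is bounded on $L^4(\mathbb Z^\ell)$, so the number of cells that are not good is $\lesssim\sum\gamma^4$.

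Let $c$ be good. Join any two cells of $Q_j(c)$ by changing one coordinate at a time. Averaging over the two cells gives

$$
\operatorname{avg}_{a,b\in Q_j(c)}\|\psi(a)-\psi(b)\|\lesssim2^j\operatorname{avg}_{Q_j(c)}(1+\gamma)\lesssim2^j .
$$

So the mean of $\psi$ on $Q_j(c)$ is within $O(2^j)$ of its mean on any subset of comparable size. Telescoping from $Q_0(c)=\{c\}$ shows that it is also within $O(2^j)$ of $\psi(c)$.

For distinct good cells $c,c'$, take the least $j$ with $\|c-c'\|_\infty<2^j$. The box $Q_j(c)\cap Q_j(c')$ has all sides at least $\min\{2^j,D\}$. Comparing with the mean on this box gives $\|\psi(c)-\psi(c')\|\lesssim2^j\lesssim\|c-c'\|$.

Kirszbraun's theorem extends the restriction of $\psi$ to the good cells to a map $\psi_1$ with the same Lipschitz constant. If no cell is good, take $\psi_1=0$. The difference $\psi_2=\psi-\psi_1$ vanishes on good cells, and its increment on any adjacent pair is $\lesssim1+\gamma(c)$. Sum over the pairs that contain a cell which is not good, and use $\gamma^2\le\gamma^4$. ∎

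### 5.2 Proof of Theorem 5.1

Let $\gamma(c)=\eta_c$ if $\eta_c>1$, and $\gamma(c)=0$ otherwise. By (4), Lemma 5.2 applies to a constant multiple of $c\mapsto\bar z_c$. We obtain $\bar z_c=\psi_1(c)+\psi_2(c)$, with the bounds of that lemma.

Choose at most $k/2$ cells such that every cell is within distance $\lesssim Dk^{-1/\ell}$ of a chosen one. Let $P$ project onto the orthogonal complement of the values of $\psi_1$ at the chosen cells. Then $p\ge k/2$, and $\|P\psi_1(c)\|\lesssim Dk^{-1/\ell}$ for every $c$.

With $x_i,o_i$ as in (11), set

$$
w_i=P\big(\psi_1(c(i))+x_i\big),\qquad\text{so that}\qquad q_i=P\big(\psi_2(c(i))+o_i\big).
$$

By R4, every $n_c$ is comparable to $\bar n=n/N$. Expand the increment of $\psi_2$ across each edge along its path from R1. Each pair of adjacent cells is used by $\lesssim\bar n^2$ edges. Therefore Lemma 5.2, (3) and (11) give

$$
\sum_E\big(\|q_{ij}\|^2+\|q_{ij}\|^4\big)\lesssim\bar n^2\sum_c\eta_c^4+\|\omega\|^2\lesssim\|\omega\|^2 .
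$$

Thus (9) holds with $M\lesssim1+Dk^{-1/\ell}$. The requirement $k/2\ge C_0M^2$ is met once $k\ge CD^{2\ell/(\ell+2)}$. Proposition 3.4 and Lemma 3.3 finish the proof. ∎

## 6 Examples of spurious configurations

In this section $\ell=2$ and $\xi=0$. We construct a planar linkage that can be folded in $\mathbb R^k$ so that it cannot be unfolded there. We then place the linkage inside a geometric graph in two ways.

### 6.1 A general construction

Fix $k\ge2$ and put $m=k+1$. Choose unit vectors $\mathsf e,\mathsf f\in\mathbb R^2$ with $\langle\mathsf e,\mathsf f\rangle=1/k$. The *joints* are

$$
y(s,b)=s\,\mathsf e+b\,\mathsf f,\qquad 0\le s\le2m,\quad0\le b\le m .
$$

There are three kinds of straight *bars*:

- *rails*, from $y(2a-2,b)$ through $y(2a-1,b)$ to $y(2a,b)$, for $1\le a\le m$ and $0\le b\le m$;
- *rungs*, from $y(s,b-1)$ to $y(s,b)$, for $0\le s\le2m$ and $1\le b\le m$;
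- *braces*, from $y(2a-2,b-1)$ to $y(2a-1,b)$, for $1\le a,b\le m$ with $a\ne b$.

A *$\tau$-realization* assigns a point $\zeta(s,b)\in\mathbb R^k$ to each joint so that, on every bar, $\zeta$ is within $\tau$ of some affine isometry. For any assignment $\zeta$, define

$$
u(a,b)=\tfrac12\big(\zeta(2a,b)-\zeta(2a-2,b)\big),\qquad v(s,b)=\zeta(s,b)-\zeta(s,b-1),
$$

$$
A_{ab}=\langle u(a,0),v(0,b)\rangle\quad(1\le a,b\le m),\qquad \alpha(\zeta)=\max_aA_{aa}.
$$

The flat realization has $\alpha=1/k$. To obtain a second one, let $t_1,\dots,t_m$ be the vertices of a regular simplex on the unit sphere of $\mathbb R^k$. Then $\langle t_a,t_b\rangle=-1/k$ for $a\ne b$, so

$$
\varphi(s,b)=\sum_{j=1}^st_{\lceil j/2\rceil}-\sum_{j=1}^bt_j
$$

is a $0$-realization. It has $\alpha(\varphi)=-1$. We extend $\varphi$ affinely along the bars.

**Lemma 6.1.** *There is an absolute $c_0>0$ such that no $\tau$-realization with $\tau\le c_0k^{-6}$ has $\alpha=-1/2$.*

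*Proof.* All vectors $u(a,b)$ and $v(s,b)$ have norm $1+O(\tau)$. Since the rails are nearly straight,

$$
v(2a-1,b)=\tfrac12\big(v(2a-2,b)+v(2a,b)\big)+O(\tau).
$$

By the parallelogram law, these three vectors differ by $O(\sqrt\tau)$. It follows that

$$
u(a,b)-u(a,b-1)=\tfrac12\big(v(2a,b)-v(2a-2,b)\big)=O(\sqrt\tau).
$$

For $a\ne b$, the brace gives $\langle u(a,b-1),v(2a-1,b)\rangle=1/k+O(\tau)$. Now sum the increments of $u$ in $b$ and of $v$ in $s$. For some $\theta=O(k\sqrt\tau)$, we get

$$
|A_{ab}-1/k|\le\theta\quad(a\ne b),\qquad A_{aa}\ge-1-\theta .
$$

Choose $c_0$ so that $\theta<1/(2m^2)$.

Suppose $\alpha=-1/2$. Let $A'$ be $A$ with its off-diagonal entries replaced by $1/k$. It is a symmetric rank-one perturbation of a diagonal matrix with entries below $-1/2$. So $k$ of its eigenvalues are at most $-1/2$. The remaining eigenvalue is at least

$$
\frac{\mathbf 1^\top A'\mathbf 1}{m}=1+\frac1m\sum_aA_{aa}\ge1-\frac{k(1+\theta)+1/2}{m}\ge\frac1{2m}-\theta>k\theta .
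$$

Since $\|A-A'\|_{\mathrm{op}}\le k\theta<1/2$, the matrix $A$ is invertible. But $A$ is a $(k+1)\times(k+1)$ matrix of inner products in $\mathbb R^k$, so it is singular. ∎

**Proposition 6.2.** *Consider a regular network. Let $\zeta(Z)$ assign to each joint the centroid of a fixed set of the $z_i$, times a common scale factor. Suppose there is a configuration $Z^0$ such that:*

1. *$\alpha(\zeta(Z^0))<-1/2$, whereas $\alpha>-1/2$ at the ground truth;*
2. *$\zeta(Z)$ is a $c_0k^{-6}$-realization whenever $g(Z)\le g(Z^0)$.*

*Then (SNL) has a spurious local minimizer in dimension $k$.*

*Proof.* Consider the centered configurations with $g\le g(Z^0)$ and $\alpha\le-1/2$. This set is nonempty, and it is compact because the graph is connected. Let $Z$ minimize $g$ on it.

By Lemma 6.1, $\alpha<-1/2$ at $Z$, and hence near $Z$. Any nearby configuration of smaller cost would belong to the set after centering. So $Z$ is a local minimizer. It is not congruent to the ground truth, by condition 1. Lemma 3.3 then gives $g(Z)>0$. ∎

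### 6.2 Clustered densities: proof of Theorem 1.2

**A finite unit disk graph.** Scale the linkage by $19$. Let $S$ consist of the following points:

- on each rail, those at distances $0,9,10,14,19,24,28,29,38$ from its left end;
- on each rung, those at distances $0,9,10,19$ from its lower end;
- for $a\ne b$, one *extra point* on the rung from $y(2a-1,b-1)$ to $y(2a-1,b)$, at distance $5$ from its lower end.

Let $H$ be the geometric graph on $S$ with radius $\sqrt{102}$. Write the difference of two points as $s\mathsf e+t\mathsf f$. Its squared length is $s^2+t^2+2st/k$. There are three cases:

- The points are on a common rail or rung, at distance at most $10$.
- One is an extra point, and the other is point $14$ or $24$ on the rail below it. Then $|s|=|t|=5$.
- In all other cases, $s^2+t^2\ge5^2+9^2=106$.

For $k\ge27$ we have $106(1-1/k)>102$. So the edges of $H$ are exactly the pairs in the first two cases, and no pair is at distance exactly $\sqrt{102}$.

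Any three consecutive points on a rail or rung form a degenerate triangle of $H$. Thus any map $S\to\mathbb R^k$ that preserves edge lengths keeps the rails and rungs straight. Each extra point fixes the angle between its rung and the rail below, and hence fixes the length of the corresponding brace. Up to the scale factor, the map is therefore a $0$-realization on the joints. Conversely, the scaled map $\varphi$ preserves every edge of $H$.

**The density.** Rescale so that the radius is $r$. Taking $\mathsf e$ horizontal, the set $S$ has width and height at most

$$
19(k+1)(2+1/k)\,r/\sqrt{102}<4kr\le1 .
$$

So it fits inside the unit square. Let $\rho$ put mass $1-\varepsilon$ uniformly on the discs of radius $\varepsilon$ around $S$, and mass $\varepsilon$ uniformly on the square. In the rest of this proof, $k$ and $r$ are fixed, $\varepsilon$ is small, and all estimates are uniform in $n$.

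With probability tending to one, each disc holds at least $n/(2|S|)$ sensors, and at most $2\varepsilon n$ sensors lie outside the discs. By Lemma 3.1, the network is also regular, with $\Lambda$ depending on $\rho$. For small $\varepsilon$, sensors in distinct discs are adjacent exactly when the centers are adjacent in $H$.

Let $Z^0$ send the sensors of each disc to the folded position of its center, and send the other sensors to the origin. Then $g(Z^0)=O(\varepsilon n^2)$. Define $\zeta(Z)$ by the centroids of the discs at the joints, scaled back to unit rung length. Condition 1 of Proposition 6.2 holds for small $\varepsilon$.

Now suppose $g(Z)\le g(Z^0)$. The edges inside a disc show that its points $z_i$ have variance $O(\sqrt\varepsilon)$. The mean squared distance between two groups of points is the squared distance between their centroids plus their two variances. So the centroids satisfy every squared edge length of $H$ up to $O(\sqrt\varepsilon)$.

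Since $H$ is connected, the centroids stay bounded modulo translation. By compactness, their distance to the set of exact realizations of $H$ tends to zero with $\varepsilon$, uniformly in $Z$. Condition 2 thus holds for small $\varepsilon$, and Proposition 6.2 applies. ∎

### 6.3 Slowly varying densities: proof of Theorem 1.3(b)

All constants in this proof are absolute. Use the units of Lemma 3.1, so that the square has side $D\asymp1/r$ and the radius is less than $4$. Put

$$
R=C_1k^7,\qquad L=C_2\log R,
$$

where first $C_2$ and then $C_1$ are chosen large. Scale the linkage and $\varphi$ by $R$. For $c_1$ small, the linkage fits in the square.

Let $K$ be the union of the bars. *Trim* each bar by removing length $L$ from both ends, and let $K'$ be the union of the trimmed bars. Bars meet only at joints, at angles of at least $30^\circ$, and disjoint bars are $\gtrsim R$ apart. This has three consequences:

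- Distinct trimmed bars are $\gtrsim L$ apart.
- A point within distance $s$ of two distinct bars is within $O(s)$ of a joint.
- Any two points of $K$ are joined in $K$ by a path of length comparable to their distance. So $\varphi$ is $O(1)$-Lipschitz on $K$.

Take the density proportional to

$$
\lambda(y)=D^{-3}+e^{-\operatorname{dist}(y,K)}+R^4e^{-\operatorname{dist}(y,K')} .
$$

The function $\log\lambda$ is $1$-Lipschitz, so the density is $e^4$-slowly varying. Since $R\le D$, every cell has probability $\gtrsim D^{-9}$. Lemma 3.1 therefore applies for $n\ge r^{-10}$. On its event, the network is regular with an absolute $\Lambda$, and $n_c\asymp\nu\lambda(c)$, where $\nu=n/\int\lambda$.

**A folded configuration of low cost.** For each bar $B$, choose an affine isometry $T_B$ that agrees with $\varphi$ on $B$. Assign each sensor to its nearest trimmed bar $B$, and set $z_i^0=T_Bz_i^*$. An edge whose endpoints have the same bar has zero residual.

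Consider any other edge $\{i,j\}$, and put $s=\operatorname{dist}(z_i^*,K')$. Two distinct trimmed bars come within $s+8$ of $z_i^*$. The three facts above show that $s\gtrsim L$, that $z_i^*$ is within $O(s)$ of a joint, and that $\|z^0_{ij}\|\lesssim s$. So this edge costs $\lesssim s^4$.

There are $O(k^2)$ joints. Hence, for each integer value of $\lfloor s\rfloor$, these edges start in $O(k^2s^2)$ cells. A cell $c$ meets $\lesssim\nu^2\lambda(c)^2$ edges. Also, $s\lesssim D$ and $\operatorname{dist}(z_i^*,K)\ge s-L$. Treating the three terms of $\lambda$ separately gives

$$
\frac{g(Z^0)}{\nu^2}\lesssim D^2\cdot D^{-6}\cdot D^4+k^2\sum_{s\gtrsim L}s^6\Big(\min\{1,e^{-2(s-L)}\}+R^8e^{-2s}\Big)\lesssim k^2L^7,
$$

provided $C_2$ is large.

**Low cost keeps the bars rigid.** Suppose $g(Z)\le g(Z^0)$. By (3),

$$
\eta_c\lesssim\sqrt k\,L^2\,\lambda(c)^{-1/2}.
$$

This is $\lesssim\sqrt kL^2$ within bounded distance of $K$, and $\lesssim\sqrt kL^2R^{-2}$ within bounded distance of $K'$.

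Fix a bar, and let $T$ be the isometry from Lemma 3.2 for one cell meeting its trimmed part. Any other cell $c$ meeting that part is reached in $O(R)$ steps along the bar. The first bound in (4), applied to the point $\bar z_c^*$ at distance $O(R)$, gives

$$
\|\bar z_c-T\bar z_c^*\|\lesssim R\cdot R\cdot\sqrt kL^2R^{-2}=\sqrt kL^2 .
$$

Each endpoint of the bar is reached in $O(L)$ further steps. By the second bound in (4), these steps add an error $\lesssim\sqrt kL^3$.

Let $\zeta(Z)$ assign to each joint the vector $\bar z_c/R$, where $c$ is the cell containing that joint. We have shown that $\zeta(Z)$ is a $\tau$-realization with

$$
\tau\lesssim\frac{\sqrt kL^3}{R}\lesssim\frac{\log^3(C_1k^7)}{C_1\sqrt k}\,k^{-6}.
$$

For $C_1$ large, this is at most $c_0k^{-6}$ for every $k\ge2$. Finally, $\alpha=-1+O(L/R)$ at $Z^0$, and $\alpha=1/k+O(1/R)$ at the ground truth. Proposition 6.2 applies. ∎

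## 7 Perspectives

- **(Uniform density)** Does a bounded dimension suffice for uniform points in a convex domain as $r\to0$? Theorem 5.1 uses only coarse properties of the sample, so it does not exploit approximate translation invariance.
- **(Slowly varying densities)** In the plane, the worst-case dimension lies between the orders $r^{-1/8}$ and $r^{-2}$. What is the correct exponent?
- **(Anchors)** If every sensor is a bounded number of hops from an anchor, can that number replace the hop diameter in Theorem 1.1?
- **(Subsampling)** Condition R1 asks for all short distances. Would a logarithmic number of random neighbors per sensor suffice when $r$ is large? The main task is to prove an analog of (5) without cliques.

## References

E. Acerbi and N. Fusco (1984). Semicontinuity problems in the calculus of variations. *Arch. Rational Mech. Anal.* 86.

J. Aspnes, T. Eren, D. Goldenberg, A. S. Morse, W. Whiteley, Y. R. Yang, B. D. O. Anderson and P. Belhumeur (2006). A theory of network localization. *IEEE Trans. Mobile Comput.* 5.

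E. Bolker and H. Crapo (1979). Bracing rectangular frameworks. I. *SIAM J. Appl. Math.* 36.

N. Boumal, V. Voroninski and A. Bandeira (2016). The non-convex Burer–Monteiro approach works on smooth semidefinite programs. *NeurIPS*.

L. Cereceda, J. van den Heuvel and M. Johnson (2008). Connectedness of the graph of vertex-colourings. *Discrete Math.* 308.

R. Connelly and S. Gortler (2015). Iterative universal rigidity. *Discrete Comput. Geom.* 53.

C. Criscitiello (2025). PhD thesis, EPFL.

C. Criscitiello (2026). Doubling the dimension yields a benign landscape for the squared-stress. arXiv:2608.16799.

C. Criscitiello, A. D. McRae, Q. Rebjock and N. Boumal (2025). Sensor network localization has a benign landscape after low-dimensional relaxation. arXiv:2507.15662; *Math. Program.* (2026).

M. Cucuringu, Y. Lipman and A. Singer (2012). Sensor network localization by eigenvector synchronization over the Euclidean group. *ACM Trans. Sensor Networks* 8.

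G. Friesecke, R. James and S. Müller (2002). A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. *Comm. Pure Appl. Math.* 55.

A. Javanmard and A. Montanari (2013). Localization from incomplete noisy distance measurements. *Found. Comput. Math.* 13.

N. Krislock and H. Wolkowicz (2010). Explicit sensor network localization using semidefinite representations and facial reductions. *SIAM J. Optim.* 20.

A. D. McRae (2025). Phase retrieval and matrix sensing via benign and overparametrized nonconvex optimization. Preprint.

A. D. McRae and N. Boumal (2024). Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs. *SIAM J. Optim.* 34.

M. Penrose (2003). *Random Geometric Graphs*. Oxford University Press.

M. Song et al. (2025). On the local and global minimizers of the smooth stress function in Euclidean distance matrix problems. *Linear Algebra Appl.* 727.

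L. Yan and H. Zhao (2026). One extra dimension suffices for the complete-graph squared-stress. arXiv:2610.06531.
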